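\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\mon}{mon}

\begin{document}

\title[Galois covers and submaximal factorizations]{Galois covers of the sphere and submaximal factorizations of a Coxeter element}
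\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an irreducible well-generated complex reflection group. We give a short, self-contained proof of Ripoll's formulas for the number of submaximal factorizations of a Coxeter element of $W$. The earlier proofs in this generality depend on case-by-case results, chiefly Bessis's bijection between factorizations and fibers of the Lyashko-Looijenga map. We obtain this bijection directly, by constructing its inverse. A factorization defines a Galois cover of the sphere; an Euler characteristic count provides a meromorphic map from this cover to the reflection representation; and the fundamental invariants of that map are the required point of the fiber. The formulas then follow from two degree computations.
\end{abstract}

\maketitle

\section*{Introduction}

Let $W\subseteq\GL(V)$ be an irreducible well-generated complex reflection group of rank $n\geq2$, with invariant degrees $d_1\leq\dots\leq d_n=h$. We use the following notions.
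\begin{itemize}
\item The \emph{reflection length} $\ell(w)$ is the least number of reflections with product $w$.
\item A \emph{Coxeter element} $c$ is an element with an eigenvector of eigenvalue $\zeta=e^{2i\pi/h}$ lying on no reflecting hyperplane. We fix one; its length is $n$.
\item The \emph{noncrossing partition lattice} is $\NC(W)=\{w\in W\mid \ell(w)+\ell(w^{-1}c)=n\}$.
\item A \emph{block factorization} of $c$ is a tuple $(w_1,\dots,w_p)$ of nontrivial elements with $w_1\cdots w_p=c$ and $\sum\ell(w_i)=n$. These tuples form the set $\Fact_p(c)$.
\end{itemize}

A factorization in $\Fact_{n-1}(c)$ is called \emph{submaximal}. All its factors but one are reflections, and its \emph{type} is the conjugacy class of the remaining factor, which has length $2$. The fixed spaces of the elements of such a class $\Lambda$ map onto a stratum of codimension $2$ in $W\backslash V\simeq\BC^n$. Forgetting the invariant of degree $h$ projects this stratum onto a hypersurface of $\BC^{n-1}$. Let $D_\Lambda$ be its irreducible equation, which is homogeneous for the weights $d_1,\dots,d_{n-1}$ (see Sec.~\ref{subsec:comp}). We prove the main theorem of \cite{Rip12}.

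\begin{theo*}[Ripoll; see Thm.~\ref{thm:type} and Cor.~\ref{cor:total}]
Let $\Lambda$ be a conjugacy class of elements of length $2$ in $\NC(W)$.
\begin{enumerate}[(a)]
\item The number of submaximal factorizations of $c$ of type $\Lambda$ is
\[ |\Fact_{n-1}^\Lambda(c)|=\frac{(n-1)!\,h^{n-1}}{|W|}\,\deg D_\Lambda .\]
\item The number of all submaximal factorizations of $c$ is
\[ |\Fact_{n-1}(c)|=\frac{(n-1)!\,h^{n-1}}{|W|}\left(\frac{(n-1)(n-2)}{2}\,h+\sum_{i=1}^{n-1}d_i\right).\]
\end{enumerate}
\end{theo*}

Item (b) is also a consequence of Chapoton's formula for the multichains of $\NC(W)$, verified type by type in \cite{Cha,Bes}. For real groups, the numbers of factorizations with factors of given Coxeter types were computed, again type by type, in \cite{KM}. Douvropoulos \cite{Dou18} made (a) explicit and extended it to a first factor of any length.

The proofs of Ripoll and Douvropoulos both start from the \emph{trivialization theorem} of Bessis \cite[Sec.~7]{Bes}, which identifies the fibers of the Lyashko-Looijenga map $\LL$ with sets of block factorizations. Most of the difficulty lies in that theorem. Its proof needs to know in advance that the Hurwitz action on $\Fact_n(c)$ is transitive and that $|\Fact_n(c)|=n!\,h^n/|W|$. Bessis checks these facts through the classification, with a computer for exceptional groups. The count has since been derived from Hecke algebras \cite{Dou19} and, for real groups, from the $W$-Laplacian \cite{CD}. This makes the trivialization theorem case-free for real groups, but still indirect; see the introduction of \cite{Dou18}.

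Our proof needs neither fact. It has three steps:
\begin{enumerate}
\item on the Galois cover of $\BP^1$ defined by a block factorization, there is exactly one equivariant map to $V$ with prescribed simple poles above $\infty$ (Lemma~\ref{lem:key});
\item the first $n-1$ fundamental invariants are constant on this map, and their values give the inverse of Bessis's correspondence (Thm.~\ref{thm:bij});
\item the degree of $\LL$ on the hypersurface $D_\Lambda=0$ gives (a), and the degree of the Jacobian of $\LL$ gives (b).
\end{enumerate}

Steps (1) and (2) are the contribution of this paper; we have not found them in the literature. The map $\LL$ and the labelling of its fibers by monodromy are due to Bessis, following Lyashko and Looijenga. In type $A$, recovering a polynomial from its monodromy by Riemann's existence theorem is classical \cite{Loo}, and step (2) generalizes this idea. The dimension count in step (1) is a standard one (compare \cite{Sco}). Related uses of monodromy data appear in \cite{HR} for simple singularities and in \cite{KMS} for Okubo systems. The two degree computations of step (3) are Ripoll's. We give them in full, in a shorter form that uses neither the values of the ramification indices nor the theory of well-ramified extensions.

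\begin{remark*}
The only results on reflection groups that we quote are (S1)--(S3) in Sec.~\ref{subsec:crg}. None of them concerns factorizations. For non-real groups, the passage from ``well-generated'' to (S3) was established by inspection of the classification. This property is already needed to define $\LL$ and $D_\Lambda$, and we make no other use of the classification.
\end{remark*}

\textbf{Outline.} Section~\ref{sec:back} collects the background. Section~\ref{sec:LL} contains steps (1) and (2). In Section~\ref{sec:bif} we describe the bifurcation locus and the Jacobian of $\LL$, and in Section~\ref{sec:count} we count the submaximal factorizations.

\section{Reflection groups and their discriminants}\label{sec:back}

\subsection{Complex reflection groups}\label{subsec:crg}

For a reflecting hyperplane $H$, let $\alpha_H$ be a linear equation of $H$ and $e_H$ the order of its pointwise stabilizer. A \emph{flat} is an intersection of reflecting hyperplanes, and $X_v$ is the smallest flat containing $v\in V$. The symbol $\doteq$ means equality up to a nonzero scalar. For (S1) and (S2) see \cite{LT} and \cite[Ch.~6]{OT}; for (S3) see \cite[Sec.~2, in particular Thm.~2.4]{Bes}.

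\begin{enumerate}[(S1)]
\item The algebra $\BC[V]^W$ is freely generated by homogeneous polynomials $f_1,\dots,f_n$ of degrees $d_i\geq2$, and $|W|=\prod d_i$. The map $f=(f_1,\dots,f_n):V\to\BC^n$ is finite, and its fibers are the orbits. The stabilizer of $v$ is generated by reflections, so its fixed space is $X_v$.
\item The Jacobian of $f$ is $\doteq\prod\alpha_H^{e_H-1}$. There are equivariant polynomial maps $\xi_1,\dots,\xi_n:V\to V$ with $\det(\xi_1,\dots,\xi_n)\doteq\prod\alpha_H$.
\item We have $d_{n-1}<h$. For a suitable choice of the $f_i$, the discriminant $\Delta\doteq\prod\alpha_H^{e_H}$ is
\[ \Delta=f_n^n+a_2f_n^{n-2}+\dots+a_n,\qquad a_j\in\BC[f_1,\dots,f_{n-1}],\quad \deg a_j=jh .\]
\end{enumerate}

We write points of $\BC^n$ as $(y,t)\in Y\times\BC$, where $Y=\BC^{n-1}$, and set $\CH=\{\Delta=0\}$. Over the complement of $\CH$, the map $f$ is a principal $W$-covering. An invariant that vanishes on $H$ is divisible by $\alpha_H^{e_H}$, so $\Delta$ is a reduced equation of $\CH$. Hence $\Delta(y,t)$ has simple roots in $t$ for general $y$.

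Fix $v_0$ outside the reflecting hyperplanes with $cv_0=\zeta v_0$. Its stabilizer is trivial, so $c$ has order $h$. Since $f_j(v_0)=\zeta^{d_j}f_j(v_0)$, we have $f_j(v_0)=0$ for $j<n$, and we rescale $v_0$ so that
\[ f(v_0)=(0,\dots,0,1). \]
The differentials $df_j(v_0)$ form a basis of $V^*$, and $df_j(v_0)\circ c=\zeta^{1-d_j}df_j(v_0)$. As $2\leq d_j\leq h$, this gives
\begin{equation}\label{eq:fix}
\Fix(c)=0 .
\end{equation}
The function $w\mapsto\codim\Fix(w)$ is subadditive, and therefore at most $\ell$. By \eqref{eq:fix},
\begin{equation}\label{eq:sub}
w_1\cdots w_p=c\quad\Longrightarrow\quad n\leq\sum_i\codim\Fix(w_i)\leq\sum_i\ell(w_i).
\end{equation}

\subsection{Roots of the discriminant}

\begin{lemma}\label{lem:mult}
Let $f(v)=(y,x)$, and let $k\geq0$ be the multiplicity of $x$ as a root of $\Delta(y,\cdot)$.
\begin{enumerate}[(i)]
\item We have $\codim X_v\leq k$.
\item The monodromy of $f$ along a small circle around $x$ in $\{y\}\times\BC$, which is defined up to conjugacy in $W$, has length at most $k$.
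\end{enumerate}
\end{lemma}

\begin{proof}
(i) The matrix $M=(df_i(\xi_j))$ has invariant entries, so it is a polynomial function of $(y,t)$. By (S2), $\det M\doteq\Delta$. Each $\xi_j(v)$ is fixed by the stabilizer of $v$, so it lies in $X_v$. Thus $M(y,x)$ has corank at least $\codim X_v$, and $\det M(y,t)$ vanishes at least to this order at $t=x$.

(ii) The monodromy around a root fixes some point above that root. If the root is simple, the monodromy is therefore trivial or a reflection, by (i). In general, move $y$ slightly so that all roots become simple. The class of the monodromy along the circle does not change, and the circle now encloses $k$ simple roots.
\end{proof}

\section{The Lyashko-Looijenga map and factorizations of a Coxeter element}\label{sec:LL}

Let $E_n\simeq\BC^{n-1}$ be the space of polynomials $t^n+a_2t^{n-2}+\dots+a_n$. The \emph{Lyashko-Looijenga map} is
\[ \LL:Y\to E_n,\qquad y\mapsto\Delta(y,t). \]
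Throughout this section we fix an element $e=\prod_{i=1}^p(t-x_i)^{k_i}$ of $E_n$, whose distinct roots $x_1,\dots,x_p$ are numbered in an arbitrary order. Put $U=\BC-\{x_1,\dots,x_p\}$ and take a real number $t_0>\max|x_i|$. Choose a standard free basis $\gamma_1,\dots,\gamma_p$ of $\pi_1(U,t_0)$: the loop $\gamma_i$ turns once counterclockwise around $x_i$, and $\gamma_1\cdots\gamma_p$, read from left to right, is the class of the circle $|t|=t_0$.

\subsection{The Galois cover of a factorization}

Consider a principal $W$-covering of $U$ with a base point $Q_0$ above $t_0$. Its \emph{monodromy} is the tuple $(w_1,\dots,w_p)$ such that the lift of $\gamma_i$ from $Q_0$ ends at $w_iQ_0$. Every tuple is the monodromy of a pointed covering, unique up to isomorphism.

Suppose that $w_1\cdots w_p=c$. Filling in the punctures gives a compact Riemann surface $C$ with an action of $W$ and a quotient map $t:C\to\BP^1$. We do not assume that $C$ is connected. Above $x_i$ there is a point $Q_i$ with stabilizer $\langle w_i\rangle$. The lift from $Q_0$ of the ray $[t_0,+\infty]$ ends at a point $P$ with stabilizer $\langle c\rangle$, of order $h$. Near $P$, let $s$ be the branch of $t^{1/h}$ that is positive on this lift. Then $1/s$ is a local coordinate at $P$, and
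\[ s(cQ)=\zeta\,s(Q). \]

Call a meromorphic map $u:C\to V$ \emph{normalized} if it is $W$-equivariant, has no pole outside $t^{-1}(\infty)$, and satisfies $u=s\,v_0+O(1)$ near $P$.

\begin{lemma}\label{lem:key}
If $w_1\cdots w_p=c$ and $\sum\codim\Fix(w_i)=n$, there is exactly one normalized map $C\to V$.
\end{lemma}

\begin{proof}
The difference of two normalized maps is holomorphic on $C$, hence locally constant. Its value at $P$ is fixed by $c$, so it is zero by \eqref{eq:fix}. Since $W$ permutes the components of $C$ transitively, the difference vanishes everywhere.

For existence, put $b_j=\dim(H^j(C,\BC)\otimes V)^W$. We first show that $b_1=0$. Decompose $\BP^1$ into the vertices $x_1,\dots,x_p,\infty$, together with $p$ edges joining the $x_i$ to $\infty$ and one face. Lift these cells to $C$, where $W$ permutes the edges and the faces freely. The complex of invariant cochains with values in $V$ has the form
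\[ \Fix(c)\oplus\bigoplus_{i=1}^p\Fix(w_i)\longrightarrow V^p\longrightarrow V .\]
Therefore
\[ b_0-b_1+b_2=(pn-n)-pn+n=0 .\]
Both $H^0(C,\BC)$ and $H^2(C,\BC)$ are the permutation representation of $W$ on the components of $C$. The component of $P$ is stable under $c$, so $b_0=b_2\leq\dim\Fix(c)=0$. Hence $b_1=0$. By the Hodge decomposition, $H^1(C,\CO_C)$ is an equivariant quotient of $H^1(C,\BC)$, and so
\begin{equation}\label{eq:van}
(H^1(C,\CO_C)\otimes V)^W=0 .
\end{equation}

Now prescribe at each point $gP$, for $g\in W$, the principal part $Q\mapsto s(g^{-1}Q)\,gv_0$. It is unchanged when $g$ is replaced by $gc$, because $cv_0=\zeta v_0$. We thus have a $W$-invariant system of principal parts. The obstruction to realizing it by a meromorphic map (the Mittag-Leffler problem, see \cite[\S\S18--19]{For}) is an invariant class in $H^1(C,\CO_C)\otimes V$, which vanishes by \eqref{eq:van}. Averaging a solution over $W$ gives a normalized map.
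\end{proof}

\subsection{Factorizations as fibers of $\LL$}

Let $y\in\LL^{-1}(e)$. The map $t=f_n$ makes $f^{-1}(\{y\}\times U)$ a principal $W$-covering of $U$. We choose its base point as follows. Let $\psi$ be the local inverse of $f$ with $\psi(0,\dots,0,1)=v_0$. For large $|s|$, the vector
\[ u_y(s)=s\,\psi(y_1s^{-d_1},\dots,y_{n-1}s^{-d_{n-1}},1)=s\,v_0+O(1) \]
is the only solution of $f(u)=(y,s^h)$ with $u/s$ close to $v_0$. This uniqueness gives $u_y(\zeta s)=c\,u_y(s)$. For real $s$, the path $u_y(s)$ lifts the far end of the ray $[t_0,+\infty)$. Continue the lift down to $t_0$, and take its endpoint as $Q_0$.

Let $\mon(y)=(w_1,\dots,w_p)$ be the resulting monodromy. The relation $u_y(\zeta s)=c\,u_y(s)$ says that $w_1\cdots w_p=c$. As $f$ is proper, the inclusion of $f^{-1}(\{y\}\times U)$ in $V$ is bounded above a neighbourhood of each $x_i$. It therefore extends to a normalized map $u:C\to V$, and $f\circ u=(y,t)$.

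For $y=0$ we have $e=t^n$ and $\mon(0)=(c)$. So Lemma~\ref{lem:mult}(ii) and \eqref{eq:sub} confirm that $\ell(c)=n$.

\begin{theo}[Trivialization theorem]\label{thm:bij}
The map $\mon$ is a bijection from $\LL^{-1}(e)$ onto the set of block factorizations $(w_1,\dots,w_p)$ of $c$ with $\ell(w_i)=k_i$ for all $i$. If $\mon(y)=(w_1,\dots,w_p)$, then $\Fix(w_i)$ has codimension $k_i$ and equals $X_v$ for some $v$ above $(y,x_i)$.
\end{theo}

\begin{proof}
Let $\mon(y)=(w_1,\dots,w_p)$. We have $\ell(w_i)\leq k_i$ by Lemma~\ref{lem:mult}(ii), and $\sum k_i=n$. So \eqref{eq:sub} forces
\[ \codim\Fix(w_i)=\ell(w_i)=k_i .\]
The point $v=u(Q_i)$ lies above $(y,x_i)$ and is fixed by $w_i$. Hence $X_v\subseteq\Fix(w_i)$, and equality holds by Lemma~\ref{lem:mult}(i).

\emph{Injectivity.} The tuple $\mon(y)$ determines the pointed surface $C$. This determines $u$ by Lemma~\ref{lem:key}, and $u$ determines $y$.

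\emph{Surjectivity.} Take a block factorization with $\ell(w_i)=k_i$. By \eqref{eq:sub}, $\codim\Fix(w_i)=k_i$, so Lemma~\ref{lem:key} provides a normalized map $u:C\to V$. Each $f_j\circ u$ is invariant and has poles only above $\infty$, so it is a polynomial in $t$. Near $P$,
\[ f_j\circ u=f_j(v_0)\,s^{d_j}+O(s^{d_j-1}),\qquad\text{with } s^h=t .\]
For $j<n$ we have $d_j<h$, so this polynomial is constant. For $j=n$ it is monic of degree $1$. Thus
\[ f\circ u=(y,t+\beta)\qquad\text{for some } y\in Y,\ \beta\in\BC .\]

The point $v=u(Q_i)$ is fixed by $w_i$, so $\codim X_v\geq k_i$. By Lemma~\ref{lem:mult}(i), $x_i+\beta$ is a root of $\Delta(y,\cdot)$ of multiplicity at least $k_i$. Since $\sum k_i=n$, we get $\Delta(y,t)=e(t-\beta)$. Neither $\Delta(y,t)$ nor $e(t)$ has a term in $t^{n-1}$, so $\beta=0$ and $\LL(y)=e$.

Finally, $u$ restricts to an equivariant map from $t^{-1}(U)$ to $f^{-1}(\{y\}\times U)$ over $U$, that is, to an isomorphism of principal coverings. Near $P$ we have $u/s\to v_0$, hence $u=u_y(s)$. So the isomorphism respects base points, and $\mon(y)=(w_1,\dots,w_p)$.
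\end{proof}

\section{Bifurcation locus and Jacobian of the Lyashko-Looijenga map}\label{sec:bif}

We use two standard facts about finite morphisms.
\begin{enumerate}[(F1)]
\item A weighted homogeneous polynomial map $\BC^m\to\BC^m$, with positive weights and with zero fiber $\{0\}$, is finite and surjective. Counted with multiplicities, every fiber has as many points as the degree of the map. A point has multiplicity one exactly when the Jacobian does not vanish there.
\item Let $R\subseteq R'$ be a finite extension of positively graded, finitely generated $\BC$-algebras that are domains. The number of points in a general fiber of the associated morphism is the rank of $R'$ over $R$. This rank is the value at $q=1$ of the Hilbert series of $R'$ divided by that of $R$.
\end{enumerate}

By Thm.~\ref{thm:bij}, the fiber of $\LL$ above $t^n$ is the single point $0$. So $\LL$ is finite, of degree
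\[ \frac{\prod_{j=2}^n jh}{\prod_{i=1}^{n-1}d_i}=\frac{n!\,h^n}{|W|} .\]

\subsection{Components of the bifurcation locus}\label{subsec:comp}

Let $D\in\BC[a_2,\dots,a_n]$ be the classical discriminant of $t^n+a_2t^{n-2}+\dots+a_n$. It is irreducible, of weighted degree $n(n-1)h$. Let $E_\alpha=\{D=0\}\subset E_n$, and let $E_\alpha^0$ be its dense Zariski open subset of polynomials with $n-1$ distinct roots. The \emph{bifurcation locus} is $\CK=\LL^{-1}(E_\alpha)$.

For a flat $X$ of codimension $2$, let $Z_X$ be the projection of $f(X)$ to $Y$. It depends only on the orbit $W\cdot X$. The map $X\to\CH\to Y$ is finite, because $\Delta$ is monic in $t$. So $Z_X$ is an irreducible hypersurface with a weighted homogeneous equation.

A root $x$ of $\Delta(y,\cdot)$ is multiple exactly when the points above $(y,x)$ lie on flats of codimension $2$, by Lemma~\ref{lem:mult}(i) and Thm.~\ref{thm:bij}. Hence $\CK=\bigcup_X Z_X$. Since $\LL$ is finite and $E_\alpha$ is irreducible, $\LL(Z_X)=E_\alpha$.

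\begin{propo}\label{prop:comp}
Sending the class of $w$ to $W\cdot\Fix(w)$, and then $W\cdot X$ to $Z_X$, gives bijections between:
\begin{itemize}
\item the conjugacy classes of elements of length $2$ in $\NC(W)$;
\item the orbits of flats of codimension $2$;
\item the irreducible components of $\CK$.
\end{itemize}
Write $Z_\Lambda=\{D_\Lambda=0\}$, with $D_\Lambda$ irreducible, for the component attached to a class $\Lambda$. If $\LL(y)\in E_\alpha^0$, then for any numbering of the roots, $\mon(y)$ has type $\Lambda$ if and only if $y\in Z_\Lambda$.
\end{propo}

\begin{proof}
Suppose $\LL(y)\in E_\alpha^0$. Let $x$ be the double root and $w$ the corresponding factor of $\mon(y)$. By Thm.~\ref{thm:bij}, the flats $X_v$ with $f(v)=(y,x)$ form the orbit $W\cdot\Fix(w)$, of codimension $2$. The points above $(y,x')$ with $x'\neq x$ lie on no flat of codimension $2$. Therefore
\begin{equation}\label{eq:type}
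y\in Z_X\iff\Fix(w)\in W\cdot X .
\end{equation}
The sets $Z_X^0=Z_X\cap\LL^{-1}(E_\alpha^0)$ are nonempty, and by \eqref{eq:type} they are disjoint for distinct orbits. So the second map is a bijection, and every orbit is reached by the first.

Conversely, an element $w$ of length $2$ in $\NC(W)$ is the first factor of a submaximal factorization. By Thm.~\ref{thm:bij} and \eqref{eq:type}, $X=\Fix(w)$ is a flat of codimension $2$, and $w$ is the monodromy around the double root at some point of $Z_X^0$. The set $Z_X^0$ is connected, being Zariski open in an irreducible variety. The double root varies continuously on it, so the conjugacy class of the monodromy around this root is constant. Thus $W\cdot X$ determines the class of $w$, and the first map is a bijection. The last assertion is now \eqref{eq:type}.
\end{proof}

\subsection{The Jacobian}

Let $J=\det(\partial a_j/\partial f_i)$ be the Jacobian of $\LL$. The following identity is due to Saito \cite{Sai} for real groups and to Ripoll \cite[Sec.~3]{Rip12} in general.

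\begin{propo}\label{prop:jac}
We have $D\circ\LL\doteq J\cdot\prod_\Lambda D_\Lambda$.
\end{propo}

\begin{proof}
By Thm.~\ref{thm:bij}, all fibers of $\LL$ above $E_n-E_\alpha$ have the same number of points, namely $|\Fact_n(c)|$. This number must then be the degree of $\LL$, so by (F1) $J$ has no zero outside $\CK$. Up to scalars, both $J$ and $D\circ\LL$ are therefore products of powers of the $D_\Lambda$.

Let $r\geq1$ be the exponent of $D_\Lambda$ in $D\circ\LL$, and let $y$ be a general point of $Z_\Lambda$. By generic smoothness, $Z_\Lambda\to E_\alpha$ is a local isomorphism of manifolds at $y$. Complete $D$ to local coordinates $(D,z)$ at $\LL(y)$. Then $\delta=D_\Lambda$ and $z\circ\LL$ are local coordinates at $y$, in which $\LL$ reads
\[ (\delta,z)\mapsto(\delta^r\varepsilon(\delta,z),\,z),\qquad\text{with }\varepsilon\text{ a unit}. \]
Its Jacobian is $\delta^{r-1}(r\varepsilon+\delta\,\partial_\delta\varepsilon)$. So the exponent of $D_\Lambda$ in $J$ is $r-1$.
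\end{proof}

The proof also shows that $|\Fact_n(c)|=n!\,h^n/|W|$. This formula is an input of the earlier arguments, and here it is a consequence.

\section{Enumeration of the submaximal factorizations}\label{sec:count}

\subsection{Factorizations of a given type}

\begin{theo}\label{thm:type}
For every conjugacy class $\Lambda$ of elements of length $2$ in $\NC(W)$,
\[ |\Fact_{n-1}^\Lambda(c)|=\frac{(n-1)!\,h^{n-1}}{|W|}\,\deg D_\Lambda .\]
\end{theo}

\begin{proof}
The map $Z_\Lambda\to E_\alpha$ is finite and surjective. The coordinate rings of its source and target have Hilbert series
\[ \frac{1-q^{\deg D_\Lambda}}{\prod_{i=1}^{n-1}(1-q^{d_i})}\qquad\text{and}\qquad\frac{1-q^{n(n-1)h}}{\prod_{j=2}^n(1-q^{jh})} .\]
By (F2), its fiber above a general $e\in E_\alpha^0$ has
\[ \frac{\deg D_\Lambda}{n(n-1)h}\cdot\frac{n!\,h^n}{|W|}=\frac{(n-2)!\,h^{n-1}}{|W|}\,\deg D_\Lambda \]
points. Given $i\in\{1,\dots,n-1\}$, number the roots of $e$ so that $x_i$ is the double one. By Thm.~\ref{thm:bij} and Prop.~\ref{prop:comp}, this fiber is in bijection with the factorizations of type $\Lambda$ whose factor of length $2$ is in position $i$. Summing over $i$ gives the formula.
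\end{proof}

\begin{remark}
Let $X$ be a flat attached to $\Lambda$, with setwise stabilizer $N_X$ and pointwise stabilizer $W_X$. The fiber of $X\to Z_\Lambda$ above a point of $Z_X^0$ is a free orbit of $N_X/W_X$. So (F2) gives $[N_X:W_X]=d_1\cdots d_{n-1}/\deg D_\Lambda$, and we recover the explicit form found in \cite{Dou18}:
\[ |\Fact_{n-1}^\Lambda(c)|=\frac{(n-1)!\,h^{n-2}}{[N_X:W_X]} .\]
For $W=\mathfrak S_4$, there are $8$ submaximal factorizations involving a $3$-cycle and $4$ involving a double transposition.
\end{remark}

\subsection{The total number}

\begin{coro}\label{cor:total}
We have
\[ |\Fact_{n-1}(c)|=\frac{(n-1)!\,h^{n-1}}{|W|}\left(\frac{(n-1)(n-2)}{2}\,h+\sum_{i=1}^{n-1}d_i\right).\]
\end{coro}

\begin{proof}
The Jacobian $J$ has weighted degree $\sum_{j=2}^njh-\sum_{i=1}^{n-1}d_i$. By Prop.~\ref{prop:jac},
\[ \sum_\Lambda\deg D_\Lambda=n(n-1)h-\sum_{j=2}^njh+\sum_{i=1}^{n-1}d_i=\frac{(n-1)(n-2)}{2}\,h+\sum_{i=1}^{n-1}d_i .\]
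It remains to sum the formula of Thm.~\ref{thm:type} over $\Lambda$.
\end{proof}

\end{document}
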